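\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\begin{document}

\begin{center}
{\LARGE\bf Betti Numbers of Hyper-K\"ahler Manifolds\\[7pt]
without the Index Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{Introduction}

Consider a compact K\"ahler surface $M$ with trivial canonical bundle, and
write $e(M)$ for its Euler characteristic. Noether's formula reduces here to
$e(M)=12\chi^0$, where $\chi^0=2-\frac12b_1$ is the Euler characteristic of
the structure sheaf. In terms of Betti numbers,
\begin{equation}\label{surf}
4b_1+b_2=22.
\end{equation}
The number 12 is normally read off from the Todd class, but it can also be
found by comparing $M$ with $M\times M$. If the trace of the involution
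exchanging the two factors is computed in two ways, the outcome is
\begin{equation}\label{surf2}
8\chi^0=2\chi^0+\tfrac12e(M).
\end{equation}
We shall see that this comparison is no harder in higher dimensions.

Salamon \cite{S1,S2} discovered that (\ref{surf}) extends to a linear
relation among the Betti numbers of any compact hyper-K\"ahler manifold
(Theorem~1 below), and he suggested that it should have a more direct proof
than his own. He deduced it from a formula for the Chern number
$c_1c_{n-1}$ (Theorem~2), which goes back to Narasimhan and Ramanan
\cite{NR} and Libgober and Wood \cite{LW}. The later treatments of these
results that I know, such as \cite{Bo,Li,BD}, have the same two steps. One
quotes the Riemann--Roch theorem, which for non-projective manifolds is
taken from the Atiyah--Singer index theorem, and then extracts a
coefficient from a symmetric function of the Chern roots.

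The proof of Theorem~1 given here has neither step, and no characteristic
class occurs in it. Exchanging the factors of $M\times M$ yields a doubling
formula for the $\chi_y$ genus. On a hyper-K\"ahler $4m$-manifold, the
second derivative of this formula has the form $4x=x+\frac12m\,e(M)$, and
solving for $x$ gives the theorem. We also give a proof of Theorem~2 in a
few lines. That one does use Riemann--Roch, but it needs no calculation with
symmetric functions.

The idea of applying a fixed point formula to $M\times M$ is due to Nori
\cite{No}, who recovered the Adams--Riemann--Roch theorem in this way; see
also \cite{Ko}. The closest work to our Section~2 is that of R\"ossler
\cite{Ro}, who blows up the diagonal of a projective family and obtains
Mumford's isomorphism among other results. Our Lemma~2 is a known case of
the holomorphic Lefschetz formula \cite{ASe}, and we prove it directly.
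What appears to be new is the observation that Salamon's relation can be
read off at this stage, with no passage to cohomology classes.

\subsection*{1. Background and main results}

All manifolds are compact and, without loss of generality, connected. We
write $P(t)=\sum b_jt^j$ for the Poincar\'e polynomial of $M$, so that
$P(-1)=e(M)$.

\begin{theorem}[Salamon]
For every compact hyper-K\"ahler manifold $M$ of real dimension $d=4m$, the
number
\[ \Phi(M)=6P''(-1)+\tfrac12d(5-3d)P(-1) \]
is zero.
\end{theorem}

To restate this, let $M$ first be any complex manifold of complex dimension
$n$, with holomorphic tangent bundle $T$. Put $\Omega^p=\bigwedge^pT^*$ and
$\chi^p=\sum_q(-1)^qh^{p,q}$, and define
\[ \chi(y)=\sum_p\chi^py^p,\qquad f(t)=e^{-nt/2}\chi(-e^t). \]

A hyper-K\"ahler $4m$-manifold is K\"ahler, with $n=2m$, and carries a
holomorphic symplectic form $\eta$. Contraction with $\eta$ and with
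$\eta^m$ gives isomorphisms
\begin{equation}\label{mirror}
\Omega^p\cong{\textstyle\bigwedge^p}T\cong\Omega^{2m-p},
\end{equation}
whence Fujiki's symmetry $h^{p,q}=h^{2m-p,q}$ \cite{Fu}. The Hodge
decomposition gives $f(0)=e(M)$ and
\[ \sum_j(-1)^j(j-2m)^2b_j
 =\sum_{p,q}(-1)^{p+q}h^{p,q}\big[(p-m)+(q-m)\big]^2=2f''(0). \]
Indeed, the cross term changes sign under $p\mapsto2m-p$, and each of the
two squares contributes $f''(0)$ because $h^{p,q}=h^{q,p}$. Now
\[ j(j-1)=(j-2m)^2+(4m-1)(j-2m)+2m(2m-1), \]
and the middle term contributes nothing to $P''(-1)$, by Poincar\'e duality.
Hence $\Phi(M)=12f''(0)-2m\,e(M)$, and Theorem~1 is the assertion that
\begin{equation}\label{goal}
f''(0)=\tfrac16m\,e(M).
\end{equation}

On an almost complex manifold one defines $\chi^p$ as the index of
$\bar\partial+\bar\partial^*$ from $\Omega^p$-valued forms of type
$(0,\mathrm{even})$ to those of type $(0,\mathrm{odd})$. The companion
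result holds in this generality.

\begin{theorem}[\cite{NR,LW,S1}]
Every compact almost complex manifold of real dimension $2n$ satisfies
\[ \langle c_1c_{n-1},[M]\rangle=6\chi''(-1)+\tfrac12n(5-3n)\chi(-1). \]
\end{theorem}

We shall need two standard facts about vector bundles. Let $X$ be a complex
manifold, and let $K(X)$ be the Grothendieck ring of smooth complex vector
bundles on $X$, tensored with $\R$. If $X$ has a holomorphic involution
$\sigma$, let $K_\sigma(X)$ be the corresponding ring of equivariant
bundles.

\smallskip
(i) \emph{There are linear maps $\ind\colon K(X)\to\R$ and
$\ind_\sigma\colon K_\sigma(X)\to\R$ whose values on holomorphic
(respectively, equivariant holomorphic) bundles are}
\[ \ind V=\sum_q(-1)^q\dim H^q(X,V),\qquad
 \ind_\sigma V=\sum_q(-1)^q\operatorname{tr}\big(\sigma\,|\,H^q(X,V)\big). \]
This is just the stability of the Fredholm index. Metrics and a connection
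define an elliptic operator $\bar\partial_V+\bar\partial_V^*$ for any smooth
$V$, and any two choices are joined by a path. For $\ind_\sigma$, make
invariant choices and subtract the index on anti-invariant forms from the
index on invariant ones.

\smallskip
(ii) \emph{If closed sets $X_1,\dots,X_N$ cover $X$ and $v_i\in K(X)$
restricts to zero on $X_i$, then $v_1\cdots v_N=0$. The same holds in
$K_\sigma(X)$ for invariant sets.} For $v_i$ lifts to the relative group
$K(X,X_i)$, so the product comes from $K(X,X)=0$; see \cite{Se}.

\smallskip
Set $\lambda_y=\sum_py^p\,\Omega^p\in K(M)$. This class has rank $(1+y)^n$,
and $\ind\lambda_y=\chi(y)$.

\begin{lemma}
If $v\in K(M)$ has rank $r$, then $v-r$ is nilpotent and
$\lambda_{-1}v=r\lambda_{-1}$.
\end{lemma}

\noindent The class $v-r$ vanishes on any disjoint union of closed
coordinate balls. Covering $M$ by balls and applying (ii) proves the first
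statement. For the second, choose a smooth section of $T$ with finitely many
zeros, and surround the zeros by disjoint balls. Outside the open balls,
contraction with the section makes $\Omega^\bullet$ an exact complex, so
$\lambda_{-1}$ vanishes there. By (ii), $\lambda_{-1}(v-r)=0$.
\hfill$\square$

\smallskip
In particular $\lambda_s$, being $(1+s)^n$ plus a nilpotent, is invertible
in the ring $K(M)[s,(1+s)^{-1}]$, and $\lambda_1$ is invertible in $K(M)$.

\subsection*{2. Proofs and extensions}

Let $M$ be a complex manifold of complex dimension $n$, and let $\sigma$
exchange the factors of $M\times M$. We identify its fixed set, the
diagonal, with $M$. The normal bundle of the diagonal is $T$, and $\sigma$
acts on it as $-1$.

\begin{lemma}
Let $F$ be an equivariant holomorphic bundle on $M\times M$, and let $F_\pm$
be the $\pm1$ eigenbundles of $\sigma$ along the diagonal. Then
\[ \ind_\sigma F=\ind\frac{F_+-F_-}{\lambda_1}. \]
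\end{lemma}

\noindent Let $Y$ be the blow-up of $M\times M$ along the diagonal. The
fixed set of $\sigma$ in $Y$ is the exceptional divisor $D$, which is the
bundle of lines in $T$. Let $J=\cO(-D)$ be its ideal sheaf. Pull $F$ back to
$Y$, and put
\[ a_k=\ind_\sigma(F\otimes J^k),\qquad k\ge0. \]
Pulling back to a blow-up does not change the cohomology of a bundle, so
$a_0$ is the number we want.

The quotient $J^k/J^{k+1}$ is the line bundle $\cO_D(k)$, on which $\sigma$
acts as $(-1)^k$. Its direct image on $M$ is the symmetric power $S^kT^*$,
and its higher direct images vanish. Writing $v=F_+-F_-$, we therefore have
\[ a_k-a_{k+1}=(-1)^k\ind(v\cdot S^kT^*). \]
Multiply by $s^k$ and sum. The Koszul identity
$\sum_k(-s)^kS^kT^*=1/\lambda_s$ gives an equality of formal power series
\begin{equation}\label{abel}
\ind(v/\lambda_s)=a_0-(1-s)\sum_{k\ge0}a_{k+1}s^k.
\end{equation}

It remains to justify setting $s=1$. Near every $\sigma$-orbit, $J$ has a
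nowhere zero anti-invariant section. This is clear for a free orbit, and at
a point of $D$ we may take $z-\sigma^*z$, where $z$ is a local equation of
$D$. So $J$ is locally isomorphic to the trivial line bundle $\varepsilon$
on which $\sigma$ acts as $-1$, and (ii) gives $(J-\varepsilon)^N=0$ in
$K_\sigma(Y)$ for some $N$. Multiply this by $F\otimes J^k$ and apply
$\ind_\sigma$. Since tensoring with $\varepsilon$ reverses the sign of
$\ind_\sigma$, we obtain
\[ \sum_{j=0}^N\binom Nj a_{k+j}=0,\qquad k\ge0. \]
The series on the right of (\ref{abel}) is thus a polynomial divided by
$(1+s)^N$. Hence (\ref{abel}) is an identity in $\R[s,(1+s)^{-1}]$, and its
value at $s=1$ is the lemma. \hfill$\square$

\smallskip
Taking $F$ to be a bundle of holomorphic forms gives the doubling formula.

\begin{lemma}
$\displaystyle\chi(-y^2)=\ind\frac{\lambda_{-y}\,\lambda_y}{\lambda_1}$.
\end{lemma}

\noindent Apply Lemma~2, by linearity, to
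$F=\sum_r(-y)^r\,\Omega^r_{M\times M}$. Along the diagonal, the cotangent
bundle of $M\times M$ is the sum of an invariant and an anti-invariant copy
of $T^*$, so $F_+-F_-=\lambda_{-y}\lambda_y$.

On the other hand, choose a basis $\{\alpha_i\}$ of the Dolbeault cohomology
of $M$ consisting of classes of pure type. By the K\"unneth formula the
products $\alpha_i\times\alpha_j$ form a basis for $M\times M$, and $\sigma$
sends $\alpha_i\times\alpha_j$ to $\pm\alpha_j\times\alpha_i$. Only the
terms with $i=j$ contribute to the trace. If $\alpha_i$ has type $(p,q)$,
then $\alpha_i\times\alpha_i$ has type $(2p,2q)$ and the sign is
$(-1)^{p+q}$. Therefore
$\ind_\sigma F=\sum(-1)^{p+q}h^{p,q}y^{2p}=\chi(-y^2)$. \hfill$\square$

\medskip
We can now prove Theorem~1. Let $M$ be hyper-K\"ahler, with $n=2m$, and put
\[ A(t)=e^{-mt}\lambda_{e^t},\qquad B(t)=e^{-mt}\lambda_{-e^t}. \]
Then $f(t)=\ind B(t)$, and Lemma~3 with $y=e^t$ reads
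\begin{equation}\label{double}
f(2t)=\ind\frac{B(t)A(t)}{A(0)}.
\end{equation}
By (\ref{mirror}), $A$ is an even function of $t$, so $A'(0)=0$.
Differentiating twice at $t=0$ therefore gives
\[ 4f''(0)=f''(0)+\ind\Big(\lambda_{-1}\,\frac{A''(0)}{A(0)}\Big). \]
The rank of $A(t)/A(0)$ is $\cosh^{2m}(t/2)$, so the rank of $A''(0)/A(0)$
is $m/2$. Since $\ind\lambda_{-1}=e(M)$, Lemma~1 turns the last equation
into
\begin{equation}\label{rec}
4f''(0)=f''(0)+\tfrac12m\,e(M).
\end{equation}
This is (\ref{goal}), and Theorem~1 is proved. \hfill$\square$

\medskip
Theorem~2 concerns Chern numbers and non-integrable structures, and here we
do use the Riemann--Roch theorem \cite{AS}. In terms of the Chern roots
$x_i$ of $T$, it states that
\[ \chi(y)=\Big\langle\prod_{i=1}^n
 \frac{x_i(1+ye^{-x_i})}{1-e^{-x_i}},[M]\Big\rangle. \]
With $G(z)=\sinh(z/2)/(z/2)=1+z^2/24+\cdots$, this becomes
\[ f(-t)=\Big\langle\prod_i(x_i+t)\cdot
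 \prod_i\frac{G(x_i+t)}{G(x_i)},[M]\Big\rangle. \]
Give $t$ and each $x_i$ degree one. The first product is
$c_n+tc_{n-1}+\cdots$, homogeneous of degree $n$. The second is
$1+\frac1{24}(nt^2+2tc_1)$ plus terms of degree at least four. A term of
total degree $n+k$ contributes only to the coefficient of $t^k$, so
\begin{equation}\label{lw}
f(-t)=\big\langle c_n+\tfrac1{24}t^2(nc_n+2c_1c_{n-1}),[M]\big\rangle
 +O(t^4).
\end{equation}
In particular $f'(0)=0$, and the definition of $f$ gives
$\chi''(-1)=f''(0)+\frac14n(n-2)f(0)$. The right-hand side in Theorem~2 is
thus $6f''(0)-\frac12nf(0)$, which equals $\langle c_1c_{n-1},[M]\rangle$ by
(\ref{lw}). \hfill$\square$

\subsection*{3. Examples and remarks}

\noindent{\bf Low dimensions.} When $m=1$ we have $f''(0)=2\chi^0$, and
(\ref{rec}) is the equation (\ref{surf2}) of the Introduction. For a K3
surface $\chi^0=2$, so we recover $e(M)=24$ and $b_2=22$ without Noether's
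formula. For the Hilbert scheme of two points on a K3 surface, $m=2$,
$\chi^0=3$ and $\chi^1=-42$. Here $f''(0)=2(4\cdot3+42)=108$ and
$e(M)=324$, and (\ref{rec}) reads $432=108+324$.

\bigskip\noindent{\bf The number 12.} Equation (\ref{rec}) says that
$f(2t)=f(t)\cosh^n(t/2)$ to second order in $t$. This is the duplication law
of $G(t)^n$, which explains why the two calculations in Section~2 produce
the same constant. In the first of them, the 12 in $f''(0)=n\,e(M)/12$ arises
as $4\cdot(2^2-1)$. The factor 4 comes from the ranks $\binom np$ of the
bundles $\Omega^p$, and $2^2-1$ from the doubling.

\bigskip\noindent{\bf Comparison with earlier proofs.} The proof of
Theorem~1 shares with its predecessors only the reduction to (\ref{goal}).
In place of the index theorem and the Chern root expansion, it uses facts
(i) and (ii), the K\"unneth formula, and the cohomology of a blow-up and of
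a projective bundle.

A reader who takes Riemann--Roch for granted can go faster still, since
(\ref{lw}) with $c_1=0$ is already (\ref{goal}). The shortest earlier
derivation of this coefficient that I know is Borisov's \cite{Bo}. Like
Salamon's, it expands over pairs of Chern roots and then reassembles the sum
into Chern classes. Factoring out $\prod(x_i+t)$ makes both operations
unnecessary. The centred variable $t$ is customary in the theory of elliptic
genera, and a similar quotient of the functions $G$ is used for weighted
homogeneous singularities in \cite[\S1.2]{BKL}.

\end{document}
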